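# On the decay of amorphous order in two dimensional hard disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hard disks in the plane, identical or polydisperse, do not freeze into an amorphous density profile at any finite chemical potential $\mu$. At non-zero wave number, the memory of an arbitrary frozen boundary decays at least as a power of the distance, and Brownian density correlations relax at least as a power of time. The Franz–Parisi potential has an explicit positive lower bound at every non-zero excess overlap. The decay exponents are bounded below by an inverse power of $\mu$. Earlier rigorous work gave translation invariance and logarithmic displacement bounds, with constants exponentially small in $\mu$.

---

A liquid that is cooled or compressed without crystallizing eventually stops flowing on the time scale of the experiment [1]. Whether this slowing down announces an equilibrium transition is a long-standing question. In mean-field theory it does [2]. Beyond a Kauzmann density the particles settle around an amorphous density profile, which has three signatures. A cavity remembers its frozen boundary however large it is [3]. The free energy cost of staying close to a reference configuration, called the Franz–Parisi potential, vanishes [4]. Finally, density correlations never relax.

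For hard disks, mode-coupling theory also predicts structural arrest [5]. Tarzia [6] argued that the transition disappears in two dimensions. He solved a lattice version of the model on a random graph of $L\times L$ cells with $L=1,2,3$, extrapolated the density at which the liquid entropy vanishes to close packing, and presented the outcome as a hint. Simulations of disks [7] and of other planar glass formers [8] point the same way, but they too must be extrapolated.

The closest rigorous results descend from the Mermin–Wagner argument [9]. Richthammer proved that all Gibbs states of hard disks are translation invariant [10], which excludes a frozen profile in infinite volume but gives no rate. He also showed that, at large activity $z$, the centre of a box of size $R$ can be displaced by an amount of order $z^{-1}\sqrt{\ln R}$ [11]. Fiedler and Richthammer extended the $\sqrt{\ln R}$ bound to other interactions and left the decay of positional correlations for future work [12]. To our knowledge, no power-law bound valid at all activities has been proved for hard disks, either in space or in time.

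Here we obtain both, and bound the three signatures above by means of one inequality. We first show that near contacts do not percolate at a gap threshold that is polynomially small in $\ln z$. We then use the gaps to build a collective Monte Carlo move that preserves equilibrium exactly. Applied to successive annuli, it makes the centre of the system perform a random walk. At the end we return to the cell expansion of Ref. [6] and replace its fitted laws by stronger bounds.

The model consists of disks with centres $x_i\in\mathbb R^2$ and diameters $\sigma_i\in[\sigma_0,1]$, where $\sigma_0>0$. A configuration $X$ is *allowed* if all the gaps $g_{ij}=|x_i-x_j|-(\sigma_i+\sigma_j)/2$ are positive. A disk lies in a region if its centre does, and $B_r=\{|x|<r\}$. We fix a bounded open container $\Lambda$ and an arbitrary allowed configuration outside it. The equilibrium law $P$, with average $\langle\cdot\rangle$, is the normalized restriction to allowed configurations of

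$$\int dX=\sum_{N\ge0}\frac{z^N}{N!}\int\prod_{i=1}^N dx_i\,\nu(d\sigma_i),\qquad x_i\in\Lambda. \tag{1}$$

Here $z=e^{\beta\mu}$ and $\nu$ is any distribution of diameters. Conditioning on the disks outside a subregion gives a law of the same form. We set $p=\ln(e+z)$, so that $p\simeq\beta\mu$ at high density. The letters $c,C$ denote positive constants that depend only on $\sigma_0$ and may change from line to line.

For a real observable $f$, let $\|f\|$ be the supremum of $|f|$ over all allowed configurations in the plane. Let $X+t$ denote the rigid translate of $X$, and define

$$Uf(X)=\frac1{4a^2}\int_{[-a,a]^2}f(X+t)\,dt,\qquad \mathcal D(\psi)=\Big\langle\sum_{x_i\in\Lambda}|\nabla_i\psi|^2\Big\rangle. \tag{2}$$

**Theorem.** *There are $c_0,C_0>0$, depending only on $\sigma_0$, with the following property. Let $z>0$, $R\ge C_0p^4$ and $B_R\subset\Lambda$, and put $a=c_0p^{-7}$ and $m=\lfloor c_0\ln R\rfloor$. If $f$ is bounded and depends only on the disks in $B_{\sqrt R}$, then*

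$$|\langle f\psi\rangle|\le\Big(\|U^mf\|+C_0R^{-c_0}\|f\|\Big)\langle\psi^2\rangle^{1/2}+C_0R\,\|f\|\,\mathcal D(\psi)^{1/2} \tag{3}$$

*for every $\psi$ with finite $\langle\psi^2\rangle$ and $\mathcal D(\psi)$.*

The choice $\psi=1$ will give the static results, and general $\psi$ will give the dynamics.

The first step of the proof concerns near contacts. The direct estimate used in Ref. [11] pays a factor $z$ for each disk of a chain. We avoid this cost by decompressing a whole region, which requires removing only a few disks.

Let $\ell\ge\max(6,p^2)$ be an integer, and condition on the disks outside $B_{8\ell}\subset\Lambda$. Fix $r\in[5\ell,7\ell]$ and $0<\eta'\le\eta\le1$. An *obstacle* is a disk in $B_r$ that has a gap $\le\eta$ with a disk outside $B_r$. Obstacles lie in the shell $r-2\le|x|<r$. A set $M$ of disks in $B_{r-4}$ is *tight* if each member has a gap $\le\eta'$ with a disk not in $M$. We claim that

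$$P(\text{at most $b$ obstacles, and a tight set of $n$ disks})\le e^{C\ell+pb}\,\Omega\,(C\ell\eta'/\eta)^n, \tag{4}$$

with $\Omega=(C\ell^2/n)^n$. If the tight set must also be connected by steps of length at most $4$, one may take $\Omega=\ell^2C^n$.

To prove this, split the configuration into the obstacles $O$, the tight set $M$, the other disks $I$ in $B_r$, and the disks $W$ outside $B_r$. The partners of the members of $M$ lie in $B_{r-2}$, so they belong to $I$. Summing over splittings turns the measure (1) into $dO\,dM\,dI\,dW$. We drop all constraints involving $O$, except its size and location, and integrate it out. This costs at most $\sum_{k\le b}(Cz\ell)^k/k!\le e^{C\ell+pb}$.

Now put $\delta=\eta/(14\ell)$ and $s=\delta\sigma_0/2$. Keep $W$ fixed and set

$$x_i'=(1+\delta)x_i\quad(i\in I),\qquad x_i'=(1+\delta)x_i+v_i\quad(i\in M),$$

where each $v_i$ is averaged uniformly over $B_s$. The new configuration is allowed. Indeed, the dilation widens every gap within $M\cup I$ by at least $2s$. Moreover, no disk moves by more than $\eta$, while the gaps between $M\cup I$ and $W$ exceeded $\eta$.

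Changing variables from $x$ to $x'$ gives a Jacobian factor at most $1$. At fixed $x'$, tightness confines each $v_i$ to at most $C$ rings of width at most $2\eta'$. A circle meets $B_s$ in an arc of length at most $2\pi s$. The average over each $v_i$ therefore gives at most $C\eta'/s\le C\ell\eta'/\eta$.

The remaining integral over $dM'\,dI'\,dW$ is at most the partition function times the largest number of ways of splitting a final configuration. Membership in $W$ is ambiguous only in the shell $r\le|x|<r+1$, which gives $2^{C\ell}$ choices. There are at most $C\ell^2$ disks, hence at most $(C\ell^2/n)^n$ choices of $M'$. In the connected case $M'$ is connected by steps of length at most $5$. These steps define a graph of bounded degree, so there are at most $\ell^2C^n$ choices. This proves Eq. (4).

We apply Eq. (4) twice. First take $r=7\ell$, $\eta=1$, $n=\lceil p\ell\rceil$ and $\eta'=\eta_1:=c_1p/\ell^2$. With $b=C\ell$ the restriction on obstacles is automatic, and the bound is $(Cc_1)^n\le e^{-\ell}$ for small $c_1$. Any $2n$ disks in $B_{7\ell-4}$ that each have a gap $\le\eta_1$ contain a tight set of $n$ disks: two-colour a spanning forest of the graph of such gaps, and keep the majority colour. So, with probability at least $1-e^{-\ell}$, there are at most $4p\ell$ such disks.

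On this event, one of the $\ell-3$ radii $r=5\ell+4,\,5\ell+6,\dots,7\ell-4$ has at most $8p$ obstacles at threshold $\eta_1$, because the corresponding shells are disjoint. Put $\epsilon=c_2\eta_1/\ell$, and call a sequence of distinct disks with consecutive gaps $\le\epsilon$ a *chain*. Alternate disks of a chain form a connected tight set. We apply Eq. (4) at each of these radii with $\eta=\eta_1$, $\eta'=\epsilon$, $b=8p$ and $n=\ell$. Since $pb\le8\ell$, the bounds sum to at most $(Cc_2)^\ell$. For small $c_2$ we obtain

$$P(B_{5\ell}\text{ contains a chain of }2\ell\text{ disks})\le2e^{-\ell}, \tag{5}$$

whatever the configuration outside $B_{8\ell}$.

A *cluster* is a maximal set of disks joined by chains, and its diameter is that of its set of centres. Tile the plane with squares of side $\ell$. Call a square bad if the event in Eq. (5) occurs around its centre. In a cluster of diameter at least $D\ge8\ell$, every disk starts a chain of $2\ell$ disks, so every square met by the cluster is bad. Each such square thus belongs to a connected set of $k=\lceil D/2\ell\rceil$ bad squares, diagonal neighbours included.

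There are at most $C^k$ connected sets of $k$ squares through a given square. Each contains at least $ck$ squares whose balls of radius $8\ell$ are disjoint. By successive conditioning, the total probability is at most $C^k(2e^{-\ell})^{ck}$. We now fix $\ell=\lceil Kp^2\rceil$ with $K=K(\sigma_0)$ large. Then $\epsilon\ge cp^{-5}$ and

$$P(\text{a given square meets a cluster of diameter}\ge D)\le e^{-D/\ell},\qquad D\ge8\ell. \tag{6}$$

This holds in any container that includes the ball of radius $3D/4+10\ell$ about the centre of the square.

The second step is to deform a single annulus. Letting the displacement depend on the configuration so as to respect the hard cores is Richthammer's idea [10,11], refined by Miłoś and Peled [13]. We replace their recursive construction by a closed formula.

Let $r\ge C\ell$, condition on the disks outside $B_{5r}\subset\Lambda$, and consider the $N$ disks inside. Let $h(x)$ equal $1$ for $|x|\le3r$, $4-|x|/r$ for $3r\le|x|\le4r$, and $0$ beyond. Let $H_i(s)$ be the largest value of $h(x_j)$ among the disks $j$ joined to $i$ by gaps $\le s$, including $i$ itself. For $t\in[-a,a]^2$ define

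$$u_i=\frac1\epsilon\int_0^\epsilon H_i(s)\,ds,\qquad T_t:\ x_i\mapsto x_i+t\,u_i. \tag{7}$$

These formulas make sense on all of $\mathbb R^{2N}$. By reducing $c_0$ we can make $a\ell/\epsilon$ as small as needed; in particular $|t|\le\epsilon/6$. In an allowed configuration $H_i(s)=H_j(s)$ for $s\ge g_{ij}$. Hence $|u_i-u_j|\le g_{ij}/\epsilon$, and $T_t$ keeps all gaps among the $N$ disks positive.

Suppose that every centre is displaced by at most $\delta$, and mark the new quantities with a prime. Gaps change by at most $2\delta$, so $H_i(s)\le H_i'(s+2\delta)+\delta/r$. Since $H_i'$ is non-decreasing, integration gives

$$u_i-u_i'\le\frac\delta r+\frac{2\delta}\epsilon\big[H_i'(\epsilon+2\delta)-H_i'(0)\big]. \tag{8}$$

The bracket is at most $1$, so $|u_i-u_i'|\le3\delta/\epsilon$. Thus $T_t$ is the identity plus a map with Lipschitz constant at most $1/2$ in the norm $\max_i|x_i|$. It is therefore bi-Lipschitz, and the change of variables formula applies. From now on we ignore null sets.

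By Sylvester's determinant identity, the Jacobian of $T_t$ is $J_t=\det(1+\Gamma)$, where $\Gamma_{ij}=t\cdot\nabla_ju_i$ is an $N\times N$ matrix. It is block diagonal, with one block for each cluster. A block vanishes unless its cluster is *active*, meaning that it has a disk with $3r\le|x|\le4r$.

Let $D_i$ be the diameter of the cluster of $i$. As $\delta\to0$, the bracket in Eq. (8) is at most $D_i/r+o(1)$. The absolute row sums of a block, and hence the moduli of its eigenvalues, are then bounded both by $1/2$ and by $2|t|(1+D_i)/(\epsilon r)$. Using $|\ln(1+\lambda)-\lambda|\le|\lambda|^2$ for $|\lambda|\le1/2$, we find

$$|\ln J_t-t\cdot\Phi|\le\frac{8a^2}{\epsilon^2r^2}\sum_{i\ \rm active}(1+D_i)^2,\qquad\Phi=\sum_i\nabla_iu_i. \tag{9}$$

Let $G_0$ be the event that all active clusters have diameter at most $r/2$ and that the sum in Eq. (9) is at most $C_1\ell^2r^2$. By Eq. (6), the first condition fails with probability at most $C(r/\ell)^2e^{-r/2\ell}\le1/8$. When it holds, the sum is at most

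$$\sum_{|x_i|\le4.5r}\big[1+\min(D_i,r/2)\big]^2,$$

whose mean is at most $C\ell^2r^2$, again by Eq. (6). Markov's inequality gives $P(G_0)\ge3/4$ for large $C_1$. For small $c_0$, the right side of Eq. (9) is at most $1$ on $G_0$. This cancellation of $r^2$ is what singles out two dimensions.

It remains to bound the linear term. On $G_0$ only disks with $|x|\le4.5r$ move, so $T_t$ maps $G_0$ injectively into allowed configurations of the cavity. Hence $\langle1_{G_0}J_t\rangle\le1$ and $\langle1_{G_0}e^{t\cdot\Phi}\rangle\le e$. Apply Markov's inequality at the four corners of $[-a,a]^2$. The part of $G_0$ where $\max_t|t\cdot\Phi|>4$ then has probability at most $4e^{-3}<1/4$. Removing it leaves an event $G$ such that, for every boundary condition,

$$P(G)\ge\tfrac12,\qquad e^{-5}\le J_t\le e^5\quad\text{on $G$, for all }t\in[-a,a]^2. \tag{10}$$

The third step turns this deformation into a Monte Carlo move. Put $\kappa=e^{-6}$, draw $t$ uniformly in $[-a,a]^2$, and choose among three alternatives:

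- If $X\in G$, go *forward* to $T_tX$ with probability $\kappa$.
- If $X=T_t\tilde X$ with $\tilde X\in G$, go *backward* to $\tilde X$ with probability $\kappa/J_t(\tilde X)$.
- With the remaining probability, stay at $X$.

By Eq. (10) the first two probabilities add up to less than $1$. The forward flux $\kappa\,d\tilde X$ equals the backward flux $(\kappa/J_t)J_t\,d\tilde X$, so detailed balance holds.

The move does not depend on the interior of the annulus. Indeed, $G$, $J_t$ and the displacements of the active clusters are determined by the disks with $2.5r-2\le|x|\le4.5r+2$. On $G$, all disks with $|x|<2.5r$ are translated rigidly. Replacing the disks in $B_{2r}$ by any other allowed arrangement therefore changes neither membership in $G$ or $T_tG$ nor the Jacobian. So the move translates the disks in $B_{2r}$ by a vector $\xi\in\{t,-t,0\}$, and the joint law of $\xi$ and of the alternative chosen depends only on the disks outside $B_{2r}$.

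We now accumulate independent increments from successive annuli, an idea familiar from planar spin systems [14]. Let $r_j=3^j\sqrt R$ for $j=1,\dots,n$, where $n$ is the largest index with $5r_n\le R$. For large $C_0$ we have $r_1\ge C\ell$ and $n\ge\frac14\ln R$. Draw $X=X^{(0)}$ from equilibrium and apply the moves from the inside outwards. This produces configurations $X^{(1)},\dots,X^{(n)}$, each with law $P$.

Since $5r_{j-1}<2r_j$, the disks that govern move $j$ have not been touched by earlier moves. Given $X$, the outcomes of the $n$ moves are therefore independent. No disk travels farther than $\sqrt2\,an\le\sqrt R$ in total, so

$$f(X^{(n)})=f(X+\xi_1+\dots+\xi_n).$$

The probability of a forward move does not depend on $t$. Given $X$ and the set of forward moves, their shifts are thus independent and uniform, and independent of the other shifts. Let $n_+$ be the number of forward moves. As $\|U^kf\|$ is non-increasing in $k$,

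$$\big|\mathbb E[f(X^{(n)})\mid X]\big|\le\|U^mf\|+\|f\|\,\mathbb P(n_+<m\mid X), \tag{11}$$

where $\mathbb E$ and $\mathbb P$ include the randomness of the moves.

Reveal the annuli of $X$ from the outside inwards. By Eq. (10), each move is forward with conditional probability at least $\kappa/2$. The Chernoff bound gives $\mathbb P(n_+<\kappa n/4)\le e^{-\kappa n/16}$. For $c_0\le\kappa/128$, the last term of Eq. (11) therefore has root mean square at most $R^{-c_0}\|f\|$.

Next we estimate the change in $\psi$. By density we may take $\psi$ smooth in the positions on the open set of allowed configurations. For $X\in G$, the straight path $T_{st}X$, $0\le s\le1$, stays in this set. Its squared speed is $|t|^2\sum_iu_i^2\le Cr_j^2$. Detailed balance and the Cauchy–Schwarz inequality give, for each $t$,

$$\mathbb E\big|\psi(X^{(j)})-\psi(X^{(j-1)})\big|^2\le Cr_j^2\int_0^1\big\langle1_G\,|\nabla\psi|^2(T_{st}X)\big\rangle\,ds\le Cr_j^2\,\mathcal D(\psi). \tag{12}$$

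The last step is a change of variables, using $J_{st}\ge e^{-5}$. Finally, write

$$\langle f\psi\rangle=\mathbb E\big[f(X^{(n)})\psi(X)\big]+\mathbb E\big[f(X^{(n)})\big(\psi(X^{(n)})-\psi(X)\big)\big].$$

Equation (11) and the Cauchy–Schwarz inequality bound the first term. Equation (12) and $\sum_jr_j\le R$ bound the second. This proves Eq. (3). ∎

We apply the theorem to two kinds of observables, both of which vanish on average in a homogeneous state. Write $\rho_w=\sum_iw(x_i)$ for the density seen through a real window $w$. Below, $A$ denotes constants depending on the observable and on $\sigma_0$. In case II only, they may also depend on $z$.

In case I, $f(X)=f_0(X)-f_0(X+y)$, where $f_0$ is any bounded local observable and $y$ is a fixed vector. This includes $\rho_w$ with $w(x)=w_0(x)-w_0(x+y)$ and $w_0$ bounded with compact support. The operator $U^m$ averages over translations with a density $\gamma_m$, which is a product of two unimodal densities of height at most $C/(a\sqrt m)$. Hence

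$$\|U^mf\|\le\|f_0\|\int|\gamma_m(t)-\gamma_m(t-y)|\,dt\le\frac{C|y|\,\|f_0\|}{a\sqrt m}.$$

In case II, $f=\rho_w$, where the Fourier transform $\hat w$ is smooth, has compact support, and vanishes for $|k|<k_0$. Discarding the disks outside $B_{\sqrt R}$ changes $f$ by at most $A/R$. We have $U^m\rho_w=\rho_{w*\gamma_m}$, and on the support of $\hat w$,

$$|\hat\gamma_1(k)|=\Big|\frac{\sin ak_1}{ak_1}\,\frac{\sin ak_2}{ak_2}\Big|\le e^{-\theta},\qquad\theta=c\min(1,a^2k_0^2).$$

Four integrations by parts in the Fourier integral give $|w*\gamma_m(x)|\le Am^4e^{-\theta m}/(1+|x|^4)$ for $m\ge1$. Summing over the disks gives $\|U^m\rho_w\|\le Am^4e^{-\theta m}$.

In both cases, for $R\ge2$ and $B_R\subset\Lambda$, we conclude that

$$|\langle f\psi\rangle|\le\Delta(R)\,\langle\psi^2\rangle^{1/2}+AR\,\mathcal D(\psi)^{1/2}, \tag{13}$$

where

$$\Delta(R)=\frac{Ap^7}{\sqrt{\ln R}}\ \ \text{(I)},\qquad\Delta(R)=AR^{-\alpha}\ \ \text{(II)},\qquad\alpha=c\min(1,k_0^2p^{-14}). \tag{14}$$

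For radii too small for the above argument, Eq. (13) is trivial once $A$ is large enough. We take $A\ge1\ge\alpha$, so that $1/R\le\Delta(R)$.

The first consequence concerns the cavity. Taking $\Lambda=B_R$ and $\psi=1$ gives

$$|\langle f\rangle|\le\Delta(R)\quad\text{for every frozen configuration outside }B_R. \tag{15}$$

Thus the density pattern imprinted by the boundary fades algebraically at every non-zero wave number. In case I, the point-to-set radius beyond which this memory is smaller than $q\le1$ is at most $\exp(Ap^{14}/q^2)$. For comparison, the displacement bound of Ref. [11] reaches one diameter only when $\ln R$ is of order $e^{2\beta\mu}$.

Conditioning on the disks outside $B_{|y|/2}$ in case II also gives

$$|\langle\rho_w\,\rho_{w(\cdot-y)}\rangle|\le A|y|^{-\alpha}.$$

Positional correlations therefore decay at least algebraically in every Gibbs state, at every activity.

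The second consequence concerns the Kauzmann transition. Let $\Lambda$ be a square of side $L$, let $X^0$ be an allowed reference configuration in $\Lambda$, and let $w$ be a window of either kind. Define

$$Q=\frac1{L^2}\sum_{i,j}w(x_i-x_j^0),\qquad V(q)=-\limsup_{L\to\infty}\frac1{L^2}\ln\sup_{X^0}P(|Q|\ge q).$$

In case I, $Q$ is an excess overlap: the usual overlap with $X^0$, minus the overlap with a shifted copy of $X^0$. Because of the supremum, $V(q)$ is a lower bound on both the quenched and the annealed Franz–Parisi potentials at $|Q|\ge q$. An ideal glass would have $V(q)=0$ for some $q>0$. We show instead that, for $0<q\le1$,

$$V(q)\ge\exp(-Ap^{14}/q^2)\ \ \text{(I)},\qquad V(q)\ge A^{-1}q^{4+2/\alpha}\ \ \text{(II)}. \tag{16}$$

Fill $\Lambda$ with open squares of side $\lambda$, separated by corridors of unit width, and condition on the disks outside the squares. The squares are then independent. At most $CL^2(R/\lambda+\lambda/L)$ reference points lie within distance $R$ of the complement of the squares, and each contributes at most $A$ to $L^2Q$. For every other reference point we keep only the disks of its own square, with an error at most $A/R$, and apply Eq. (15).

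It follows that $Q$ is within $A[\Delta(R)+R/\lambda+\lambda/L]$ of a sum of at most $L^2/\lambda^2$ independent centred variables, each bounded by $A\lambda^2/L^2$. Choose the least $R\ge2$ with $A\Delta(R)\le q/8$, and set $\lambda=8AR/q$. For large $L$, Hoeffding's inequality gives

$$P(|Q|\ge q)\le2\exp\Big(-\frac{q^2L^2}{8A^2\lambda^2}\Big).$$

Substituting $\lambda$ and $R$ from Eq. (14) proves Eq. (16). Hence the configurational entropy, defined as the cost of the high-overlap state [4], cannot vanish at finite $\mu$.

For identical disks the same holds at any fixed density $\rho$ below close packing. The canonical free energy density is finite and convex there, and the pressure is its Legendre transform [15]. So, with an empty boundary condition, there is a finite $z$ at which $P(N=\lfloor\rho L^2\rfloor)=e^{-o(L^2)}$. Conditioning on this event leaves Eq. (16) unchanged.

The third consequence concerns structural arrest. Let the disks perform Brownian motion with reflecting collisions, starting from equilibrium. This dynamics is the semigroup $e^{-\tau\mathcal H}$ whose quadratic form is $\mathcal D$. For $\psi=e^{-\tau\mathcal H}f$, the spectral theorem gives $\langle\psi^2\rangle\le\|f\|^2$ and $\mathcal D(\psi)\le\|f\|^2/\tau$. Taking $R=\tau^{1/4}$ in Eq. (13) gives $\langle f(0)f(\tau)\rangle\le A\Delta(\tau^{1/4})$. In case II this reads

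$$0\le\langle\rho_w(0)\,\rho_w(\tau)\rangle\le A\,\tau^{-\alpha/4},\qquad\tau\ge16, \tag{17}$$

uniformly over containers that include $B_{\tau^{1/4}}$. In a homogeneous state, this correlation is proportional to the intermediate scattering function integrated against $|\hat w(k)|^2$. The plateau predicted by mode-coupling theory [5] therefore cannot last forever at any activity. The dynamics involves no swaps or insertions, and the proof does not assume that configuration space is connected.

Let us now return to the cell expansion of Ref. [6], for a hard-core lattice gas in any dimension $d$. Here $L$ is the side of a cell, and $C$ depends on $d$ and on the exclusion range. The entropy per site $S$ of a homogeneous cavity solution has the standard Bethe form [16]

$$L^dS=S_{\rm cell}-\tfrac12\sum S_{\rm link}.$$

The terms are the Shannon entropies of the occupation numbers entering the cell term and its $2d$ link terms. For the model of Ref. [6] with $L=1$ and $\rho=1/5$, this gives $\frac15\ln5+\frac65\ln\frac35\simeq-0.291$, as found there.

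A link involves at most $CL^{d-1}$ sites, so $S_{\rm link}\le CL^{d-1}$. Also, $S_{\rm cell}$ is at least the entropy of the interior of the cell given its boundary layer. This conditional law is grand canonical, so for $\mu\ge0$ its entropy is

$$\ln Z-\beta\mu\langle N\rangle\ge\beta\mu(N_{\max}-\langle N\rangle)\ge0.$$

Inserting a piece of a densest packing shows that $N_{\max}\ge\rho_{\max}L^d-CL^{d-1}$. Hence

$$S\ge-\frac CL+\beta\mu\,\max\Big(0,\ \rho_{\max}-\rho-\frac CL\Big). \tag{18}$$

The negative part of the entropy is thus at most $C/L$, and any zero of $S$ with $\beta\mu\ge1$ has $\rho\ge\rho_{\max}-2C/L$. This confirms the trends extrapolated in Ref. [6], at rates faster than the fitted $L^{-0.36}$ and $L^{-0.44}$. Since Eq. (18) holds in every dimension, these trends cannot by themselves determine a lower critical dimension.

Our results agree with the numerical evidence of Refs. [7,8]. They complement Osada's theorem that a tagged Brownian hard sphere has a positive self-diffusion coefficient at all activities for $d\ge2$ [17], which does not address collective density correlations. A power law is the best one can expect for positional correlations at all densities, since simulations find algebraic order in the solid phase [18]. We do not expect the power $14$ in Eq. (14) to be optimal.

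The scope of the theorem should be stressed. It excludes an ideal glass defined, as in mean-field theory, by a frozen density profile. It does not assert that the free energy is analytic, and it is compatible with orientational order. Nor does it bound the relaxation of the neighbour network, which in two dimensions can be much slower than that of the density [19]. Finally, it concerns disks in the continuum. The lattice gas of Ref. [6] crystallizes at high activity [20], and for that model we claim only Eq. (18).

In conclusion, at every finite chemical potential, planar hard disks lose the memory of a density pattern at least algebraically in space and in time, and retaining that memory has an explicit extensive free energy cost. This turns the hint of Ref. [6] into a quantitative theorem for disks in the plane. In three dimensions the sum in Eq. (9) grows as $r^3$, so the argument leaves the existence of an ideal glass open there.

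---

[1] P. G. Debenedetti and F. H. Stillinger, Nature **410**, 259 (2001); L. Berthier and G. Biroli, Rev. Mod. Phys. **83**, 587 (2011).

[2] G. Parisi and F. Zamponi, Rev. Mod. Phys. **82**, 789 (2010).

[3] J.-P. Bouchaud and G. Biroli, J. Chem. Phys. **121**, 7347 (2004); A. Montanari and G. Semerjian, J. Stat. Phys. **125**, 23 (2006).

[4] S. Franz and G. Parisi, Phys. Rev. Lett. **79**, 2486 (1997); L. Berthier and D. Coslovich, Proc. Natl. Acad. Sci. USA **111**, 11668 (2014).

[5] M. Bayer *et al.*, Phys. Rev. E **76**, 011508 (2007).

[6] M. Tarzia, arXiv:cond-mat/0701097 (2007).

[7] L. Santen and W. Krauth, Nature **405**, 550 (2000); A. Donev, F. H. Stillinger, and S. Torquato, Phys. Rev. Lett. **96**, 225502 (2006).

[8] L. Berthier, P. Charbonneau, A. Ninarello, M. Ozawa, and S. Yaida, Nat. Commun. **10**, 1508 (2019); G. Jung, M. Ozawa, G. Biroli, and L. Berthier, arXiv:2507.03590.

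[9] N. D. Mermin, Phys. Rev. **176**, 250 (1968); J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **81**, 277 (1981).

[10] T. Richthammer, Commun. Math. Phys. **274**, 81 (2007); arXiv:math/0603140.

[11] T. Richthammer, Commun. Math. Phys. **345**, 1077 (2016), arXiv:1504.08147.

[12] M. Fiedler and T. Richthammer, arXiv:1909.11603.

[13] P. Miłoś and R. Peled, Commun. Math. Phys. **340**, 1 (2015).

[14] R. L. Dobrushin and S. B. Shlosman, Commun. Math. Phys. **42**, 31 (1975). For power-law bounds in spin systems see O. A. McBryan and T. Spencer, *ibid.* **53**, 299 (1977); D. Ioffe, S. Shlosman, and Y. Velenik, *ibid.* **226**, 433 (2002); R. Peled and Y. Spinka, arXiv:1708.00058.

[15] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969), Chap. 3.

[16] M. Mézard and A. Montanari, *Information, Physics, and Computation* (Oxford, 2009), Chap. 14.

[17] H. Osada, Probab. Theory Relat. Fields **112**, 53 (1998).

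[18] E. P. Bernard and W. Krauth, Phys. Rev. Lett. **107**, 155704 (2011).

[19] E. Flenner and G. Szamel, Nat. Commun. **6**, 7392 (2015); S. Vivek *et al.*, Proc. Natl. Acad. Sci. USA **114**, 1850 (2017); B. Illing *et al.*, *ibid.* **114**, 1856 (2017).

[20] O. J. Heilmann and E. Præstgaard, J. Phys. A **7**, 1913 (1974); I. Jauslin and J. L. Lebowitz, Commun. Math. Phys. **364**, 655 (2018).
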